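\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=2cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theo}{Theorem}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cT}{\mathcal T}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Weak-strong uniqueness and the sharp uniqueness threshold for the 3-D Navier-Stokes-Boussinesq Equations with Horizontal Dissipation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Dreyfuss and Houamed showed that the 3-D Boussinesq system with horizontal dissipation has at most one solution in the energy space built on $H^{0,s}\times H^{0,1-s}$, for $\frac12\le s\le1$. We prove that such a solution is unique among all Leray solutions, with no vertical regularity required of the competitor. At $s=\frac12$ the regular solution is measured in a Chemin-Lerner norm. We also prove that the exponents are optimal. If $s\ge\frac12$, $\sigma\ge0$ and $s+\sigma<1$, there are arbitrarily small data in $H^s\times H^\sigma$ for which the unforced system has infinitely many solutions in the energy space built on $H^{0,s}\times H^{0,\sigma}$.
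\end{abstract}

\noindent{\it keywords:} Boussinesq system, Horizontal dissipation, Weak-strong uniqueness, Non-uniqueness, Symmetry breaking.

\tableofcontents

\section{Introduction and main results}

In models of the ocean and the atmosphere, vertical diffusion is often negligible compared with horizontal diffusion. Dropping it from the Boussinesq equations leads to
\begin{equation}\label{NSB}
\left\{\begin{array}{l}
(\partial_t+u\cdot\nabla)u-\Delta_hu+\nabla\Pi=\rho e_3\quad\text{in }(0,T)\times\R^3,\\
(\partial_t+u\cdot\nabla)\rho-\Delta_h\rho=0,\\
\dv u=0,\\
(u,\rho)_{|t=0}=(u_0,\rho_0),
\end{array}\right.\tag{$NSB_h$}
\end{equation}
where $\Delta_h=\partial_1^2+\partial_2^2$. Let $H^{0,a}=L^2(\R^2_h;H^a(\R_v))$, and let $E^a=E^a(T)$ be the space with norm
$$\|f\|_{E^a}=\|f\|_{L^\infty(0,T;H^{0,a})}+\|\nabla_hf\|_{L^2(0,T;H^{0,a})}.$$
By a \emph{solution} we mean a weak solution in $E^0\times E^0$ that is weakly continuous in $L^2$. It is a \emph{Leray solution} if the energy defects
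\begin{align*}
D_u(t)&=\|u_0\|_{L^2}^2+2\int_0^t\la\rho,u^3\ra-\|u(t)\|_{L^2}^2-2\int_0^t\|\nabla_hu\|_{L^2}^2,\\
D_\rho(t)&=\|\rho_0\|_{L^2}^2-\|\rho(t)\|_{L^2}^2-2\int_0^t\|\nabla_h\rho\|_{L^2}^2
\end{align*}
are non-negative on $[0,T]$.

\medskip\noindent
For $\rho=0$, Chemin, Desjardins, Gallagher and Grenier \cite{CDGG} constructed solutions in $E^s$ with $s>\frac12$. Iftimie \cite{If} proved their uniqueness by estimating the difference of two solutions in a space of negative vertical regularity. Paicu \cite{Pa} extended uniqueness to $E^{1/2}$. Continuous dependence in the critical Besov space was obtained recently by Burq, Liu and Zhang \cite{BLZ}. For \eqref{NSB}, following the work of Miao and Zheng \cite{MZ} on axisymmetric flows, Dreyfuss and Houamed \cite[Theorem 1]{DH} proved:
\begin{center}
\emph{for $s\in[\frac12,1]$, two solutions in $E^s\times E^{1-s}$ with the same data coincide.}
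\end{center}
They also constructed solutions in $E^s\times E^\sigma$ for small data whenever $\frac12<s\le1$ and $0\le\sigma\le s$ \cite[Theorem 3]{DH}.

\medskip\noindent
Two questions remain. The first is whether both solutions must be regular. The classical relative energy argument needs a full vertical derivative of the strong solution; see Demmel and Wiedemann \cite{DW} for the planar Navier-Stokes equations with horizontal viscosity. The second is whether the solutions of \cite{DH} are unique when $s+\sigma<1$. Our two theorems address these questions.

\begin{theo}[\textbf{Weak-strong uniqueness}]\label{th1}
Let $s\in[\frac12,1]$ and let $(v,\eta)\in E^s(T)\times E^{1-s}(T)$ solve \eqref{NSB}. If $s=\frac12$, assume also that
\begin{equation}\label{CL}
\sum_{q\ge0}2^q\sup_{0\le t\le T}\big\|\mathbf 1_{\{2^q\le|D_3|<2^{q+1}\}}(v,\eta)(t)\big\|_{L^2}^2<\infty .
\end{equation}
Then every Leray solution with the same initial data equals $(v,\eta)$ on $[0,T]$.
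\end{theo}

\begin{theo}[\textbf{Non-uniqueness}]\label{th2}
Let $s\ge\frac12$, $\sigma\ge0$ and $s+\sigma<1$. There are data $(u_0,\rho_0)$, with $\dv u_0=0$ and arbitrarily small in $H^s(\R^3)\times H^\sigma(\R^3)$, such that for every $T\in(0,1]$ the system \eqref{NSB} has infinitely many solutions in $E^s(T)\times E^\sigma(T)$ satisfying $D_u=D_\rho=0$.
\end{theo}

\noindent For $s>\frac12$, every solution in $E^s\times E^0$ is a Leray solution (Lemma \ref{energy}), so Theorem \ref{th1} contains the corresponding case of \cite{DH}. Using \cite{DH} at $s=\frac12$, we obtain a complete classification.

\begin{cor}
Let $s\ge\frac12$ and $\sigma\ge0$. Then $E^s\times E^\sigma$ is a uniqueness class for \eqref{NSB} if and only if $s+\sigma\ge1$. For $s>\frac12$, the same condition is necessary and sufficient for weak-strong uniqueness.
\end{cor}

\noindent To our knowledge, Theorem \ref{th1} is new for $s<1$ even when $\rho=0$. Condition \eqref{CL} replaces $L^\infty_TH^{0,1/2}$ by its Chemin-Lerner version, and it holds for the Besov solutions of \cite{Pa}. We do not know whether it can be removed from Theorem \ref{th1}. Nor do we address the existence of Leray solutions for general $L^2$ data. The proofs rest on the following ideas.
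\begin{itemize}
\item For Theorem \ref{th1} we truncate $(v,\eta)$ at a vertical frequency $\lambda$. Below $\lambda$ we use the negative norms of \cite{If,DH}. Above $\lambda$ we freeze their weights, so that the energy inequality is all we need from the weak solution. The truncation error is a commutator of the type studied in \cite{CET}. At $s=\frac12$ we meet the double logarithm of \cite{Pa}, and we let $\lambda$ decrease with time.
\item For Theorem \ref{th2} the data are a sum of thin layers around the plane $\{x_3=0\}$, symmetric under reflection. Bending a layer of thickness $\ell$ creates a horizontal flux of density, with a gain of roughly $\ell^{s+\sigma-1}$. Buoyancy turns this flux into further bending. The resulting instability breaks the symmetry instantly. Deriving non-uniqueness from a scale-invariant instability is an idea of \cite{JS,Vi}; see also \cite{ABC}. Lacunary data were used to prove non-uniqueness for the Navier-Stokes equations in \cite{CP}. We use no result from these papers.
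\end{itemize}

\noindent Section 2 collects the functional tools. Section 3 contains the a priori estimates and the linear instability. The theorems are proved in Section 4, and the Appendix gives an existence result with a source term.

\section{Functional framework}

\subsection{Notations and functional spaces}

We write $x=(x_h,x_3)$ and $u=(u^h,u^3)$. The $L^2(\R^3)$ product is $\la\cdot,\cdot\ra$ and the Leray projector is $\mathbb P$. The variable dual to $x_3$ is $\zeta$, and $\la\zeta\ra=1+|\zeta|$. For $\lambda\in[2,\infty]$ set
$$m(\zeta)=\min(\la\zeta\ra,\lambda),\qquad |f|_a=\|m(D_3)^af\|_{L^2(\R_v)},\qquad \|f\|_a=\big\||f|_a\big\|_{L^2(\R^2_h)}.$$
Thus $|f|_a$ is a function of $x_h$. When $\lambda=\infty$ we denote it by $|f|_{H^a}$. The space $E^a_\lambda$ is defined like $E^a$, with $\|\cdot\|_a$ in place of the $H^{0,a}$ norm. Implicit constants never depend on $\lambda$.

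Since $|\nabla_h|f|_a|\le|\nabla_hf|_a$, Ladyzhenskaya's inequality gives
\begin{equation}\label{lady}
\big\||f|_a\big\|_{L^4(\R^2)}^2\lesssim\|f\|_a\|\nabla_hf\|_a,\qquad\text{hence}\qquad\big\||f|_a\big\|_{(L^2\cap L^4)((0,T)\times\R^2)}\lesssim\|f\|_{E^a_\lambda}.
\end{equation}
If $\dv w=0$, then
\begin{equation}\label{gain}
|w^3|_{a+1}\lesssim|w|_a+|\nabla_hw|_a .
\end{equation}
Let $\cH f(t)=\int_0^te^{(t-\tau)\Delta_h}f(\tau)\,d\tau$. On $[0,1]$, the energy estimate and \eqref{lady} give
\begin{equation}\label{heat}
\|\cH(f_0+\dv_hf_1)\|_{E^a_\lambda}\lesssim\big\||f_0|_a\big\|_{L^{4/3}+L^2}+\big\||f_1|_a\big\|_{L^2},
\end{equation}
where the Lebesgue norms are taken in $(t,x_h)$.

For functions of $x_3$, define
$$\cT(f,g,h)=\iint_{\zeta_1+\zeta_2+\zeta_3=0}|\hat f(\zeta_1)|\,|\hat g(\zeta_2)|\,|\hat h(\zeta_3)|\,d\zeta_1d\zeta_2 .$$
Let $\cT_\lambda$ be the same integral restricted to $\min_i|\zeta_i|\le2\lambda$. We abbreviate $m_i=m(\zeta_i)$.

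For finite $\lambda$ and $a\le0$, the multiplier
$$P_a=m^{2a}-\lambda^{2a}$$
satisfies $0\le P_a\le m^{2a}$ and vanishes for $|\zeta|\ge\lambda$. Finally, fix a smooth even function $\chi$ with values in $[0,1]$, equal to $1$ on $[-\frac12,\frac12]$ and supported in $[-1,1]$. Put
$$f_\lambda=\chi(D_3/\lambda)f,\qquad f^\sharp=\mathbf 1_{\{|D_3|\ge\lambda/4\}}f .$$

\subsection{Some useful Lemmata}

We begin with product rules for the truncated weights.

\begin{lemma}\label{prod}
\begin{enumerate}
\item[(i)] Let $\lambda<\infty$, $S=a_1+a_2+a_3\ge\frac12$ and $\max_ia_i\le S$. Then
$$\cT_\lambda(f,g,h)\lesssim K_S|f|_{a_1}|g|_{a_2}|h|_{a_3},$$
where $K_S=1$ if $S>\frac12$, and $K_{1/2}=\sqrt{\log_2\lambda}$.
\item[(ii)] If $\lambda<\infty$ and $|a|\le1$, then $|fg|_{H^{-1}}\lesssim|f|_a|g|_{-a}$.
\item[(iii)] If $\lambda\le\infty$, $s>\frac12$ and $a\ge0$, then
$$\cT(f,g,h)\lesssim\big(|f|_{H^s}|g|_a+|f|_a|g|_{H^s}\big)|h|_{-a}.$$
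The term $|f|_a|g|_{H^s}$ can be omitted if $a\le s$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the inequalities of Young and Cauchy-Schwarz, inserting a factor $k(\zeta_j)$ in the integral defining $\cT$ gives a form bounded on $(L^2)^3$ by $C\|k\|_{L^2}$.

(i) If $|\zeta_j|$ is the smallest frequency, the other two values of $m$ are comparable. Hence $\prod_im_i^{-a_i}\lesssim m_j^{-S}$. Take $k=\la\zeta\ra^{-S}\mathbf 1_{\{|\zeta|\le2\lambda\}}$.

(ii) Test against $h\in H^1$ and use (i) with exponents $(a,-a,1)$. In the remaining region, $m_1=m_2$ and we use $\hat h\in L^1$.

(iii) The first bound follows from $m_3\le m_1+m_2$. Now let $a\le s$. If $|\zeta_1|\le|\zeta_2|$, then $m_3\le2m_2$. Otherwise $m_3\le2m_2\la\zeta_1\ra/\la\zeta_2\ra$. In both cases $m_3^a\lesssim\la\zeta_1\ra^sm_2^a(\la\zeta_1\ra^{-s}+\la\zeta_2\ra^{-s})$.
\end{proof}

\noindent The next lemma is a Fourier version of the commutator argument of \cite{CDGG}.

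\begin{lemma}\label{transp}
If $\dv v=0$, then
$$|\la v\cdot\nabla z,m^{2a}z\ra|\lesssim\int_{\R^2}\big[\cT(v,\nabla_hz,m^{2a}z)+\cT(\nabla_hv,z,m^{2a}z)\big]dx_h .$$
For $a\le0$, the quantity $|\la v\cdot\nabla z,P_az\ra|$ obeys the same bound with $\cT_\lambda$ in place of $\cT$.
\end{lemma}

\begin{proof}
Let $P$ be $m^{2a}$ or $P_a$. Only the term $v^3\partial_3z$ needs attention. After symmetrization in the two copies of $z$, its symbol is a constant multiple of
$$\zeta_2P(\zeta_3)+\zeta_3P(\zeta_2)=\zeta_2\big(P(\zeta_1+\zeta_2)-P(\zeta_2)\big)-\zeta_1P(\zeta_2).$$
This is $O\big(|\zeta_1|(m_2^{2a}+m_3^{2a})\big)$. The bound is immediate if $|\zeta_1|\ge|\zeta_2|/2$, and otherwise it follows from $|P'|\lesssim m^{2a}/\la\zeta\ra$. For $P=P_a$, the symbol vanishes when $|\zeta_2|,|\zeta_3|\ge\lambda$. We conclude using $\partial_3v^3=-\dv_hv^h$.
\end{proof}

\begin{lemma}\label{energy}
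Let $\dv v=0$ and $R(v,b)=(vb)_\lambda-v_\lambda b_\lambda$. Then
\begin{equation}\label{R}
|\la R(v,b),\nabla\varphi\ra|\lesssim\sum_{(f,g)\in\{(v,b^\sharp),(v^\sharp,b)\}}\int_{\R^2}\big[\cT_\lambda(f,g,\nabla_h\varphi)+\cT_\lambda(\nabla_hf,g,\varphi)\big]dx_h .
\end{equation}
Consequently, if $s>\frac12$, every solution in $E^s\times E^0$ satisfies both energy equalities. This remains true with a source $-\dv_hF$, $F\in L^2_{t,x}$, in the density equation, once its work $2\int_0^t\la F,\nabla_h\rho\ra$ is included.
\end{lemma}

\begin{proof}
The symbol of $R$ is $\Phi=\chi(\frac{\zeta_1+\zeta_2}\lambda)-\chi(\frac{\zeta_1}\lambda)\chi(\frac{\zeta_2}\lambda)$. It vanishes unless $|\zeta_3|\le2\lambda$ and $\max(|\zeta_1|,|\zeta_2|)\ge\lambda/4$. Moreover $|\Phi|\lesssim\min(1,|\zeta_1|/\lambda)$, so $|\zeta_3\Phi|\lesssim|\zeta_1|$. This proves \eqref{R}.

Let $(v,\eta)$ be a solution and $b\in\{v,\eta\}$. The only nonlinear term in the energy balance of $b_\lambda$ is $\int_0^t\la R(v,b),\nabla b_\lambda\ra$. It tends to $0$ as $\lambda\to\infty$, by \eqref{R}, Lemma \ref{prod}(iii) with $a=0$, \eqref{lady} and dominated convergence.
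\end{proof}

\noindent The following inequality isolates the horizontal frequency splitting behind the double logarithm of \cite{Pa}.

\begin{lemma}\label{log}
For $A,Y\in H^1(\R^2)$ and $L\ge2$,
$$\|AY\|_{L^2}\lesssim\sqrt{\log L}\,\|\nabla A\|_{L^2}\|Y\|_{L^2}+L^{-1}\|A\|_{L^2}\|\nabla Y\|_{L^2}.$$
\end{lemma}

\begin{proof}
Use the homogeneous Bony decomposition \cite{BCD}. By Bernstein's inequality, the paraproduct $\dot T_YA$ and the remainder are bounded by $C\|\nabla A\|_{L^2}\|Y\|_{L^2}$. For $\dot T_AY$, splitting $\dot S_jA$ at frequency $2^j/L$ gives
$\|\dot S_jA\|_{L^\infty}\lesssim2^jL^{-1}\|A\|_{L^2}+\sqrt{\log L}\,\|\nabla A\|_{L^2}$.
\end{proof}

\begin{lemma}\label{hardy}
Let $\mathcal Af(x_3)=\int_0^1f(\tau x_3)\,d\tau$. Then $|\mathcal Af|_a\lesssim|f|_a$ for $a>-\frac12$. If $\dv w=0$, then
\begin{equation}\label{N}
w\cdot\nabla b=w^3_{|x_3=0}\,\partial_3b+\cN(w,b),\qquad\cN(w,b)=w^h\cdot\nabla_hb-\mathcal A(\dv_hw^h)\,x_3\partial_3b .
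\end{equation}
\end{lemma}

\begin{proof}
For $0<\tau\le1$ we have $\tau m(\zeta)\le m(\tau\zeta)\le m(\zeta)$. Hence $|f(\tau\,\cdot)|_a\le\tau^{-1/2+\min(a,0)}|f|_a$, which is integrable in $\tau$. The identity follows from $w^3=w^3_{|x_3=0}+x_3\mathcal A(\partial_3w^3)$.
\end{proof}

\section{A priori estimates}

\subsection{Estimates for weak-strong uniqueness}

Let $s\in[\frac12,1]$, let $(v,\eta)\in E^s\times E^{1-s}$ be a solution, and let $(u,\rho)$ be a Leray solution with the same data. For $\lambda<\infty$, put $K=K_s$, $w=u-v_\lambda$, $\theta=\rho-\eta_\lambda$ and
\begin{align*}
y&=\|w\|_{s-1}^2+\|\theta\|_{-s}^2+\lambda^{2s-2}D_u+\lambda^{-2s}D_\rho,& d&=\|\nabla_hw\|_{s-1}^2+\|\nabla_h\theta\|_{-s}^2,\\
y^\sharp&=\|v^\sharp\|_{s-1}^2+\|\eta^\sharp\|_{-s}^2,& d^\sharp&=\|\nabla_hv^\sharp\|_{s-1}^2+\|\nabla_h\eta^\sharp\|_{-s}^2 .
\end{align*}
Note that $y(0)\le y^\sharp(0)$. Let $\Xi=1+\|\nabla_hv\|_{H^{0,s}}^2+\|\nabla_h\eta\|_{H^{0,1-s}}^2$, which belongs to $L^1(0,T)$.

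\begin{prop}\label{prop1}
The function $y$ is absolutely continuous. There are $c_0\in(0,1)$ and $C$, independent of $\lambda$, such that
$$y'\le d^\sharp+CK^2\log(2K)\,\Xi\,(y+y^\sharp)$$
at almost every time at which $K^2\lambda^2y\le c_0$.
\end{prop}

\begin{proof}
Let $(b,z,s_b)$ stand for $(v,w,s)$ or $(\eta,\theta,1-s)$. Up to the pressure and the buoyancy term $\theta e_3$, the equation for $z$ is
\begin{equation}\label{zeq}
\partial_tz-\Delta_hz+v_\lambda\cdot\nabla z+\dv(wz)=\dv R(v,b)-w\cdot\nabla b_\lambda .
\end{equation}
By \eqref{lady}, a product of two elements of $E^0$ lies in $L^2_{t,x_h}L^1_v$. So after applying any bounded compactly supported multiplier in $D_3$, a solution lies in $L^2_TH^1$ and its time derivative lies in $L^2_TH^{-1}$. We may therefore differentiate $\la z,P_{s_b-1}z\ra$, $\|b_\lambda\|_{L^2}^2$, $\la u,v_\lambda\ra$ and $\la\rho,\eta_\lambda\ra$ in time.

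Expand $\|\theta\|_{L^2}^2$, and use the definition of $D_\rho$ and the identity $\la w\cdot\nabla\eta_\lambda,\eta_\lambda\ra=0$. We find that $\|\theta\|^2_{L^2}+D_\rho$ is absolutely continuous, with
$$\tfrac12\big(\|\theta\|_{L^2}^2+D_\rho\big)'+\|\nabla_h\theta\|_{L^2}^2=\la\dv R(v,\eta)-w\cdot\nabla\eta_\lambda,\theta\ra .$$
The analogous identity holds for $w$, with the extra term $\la\theta,w^3\ra$. Multiply these identities by $\lambda^{2s_b-2}$, and add \eqref{zeq} tested against $Pz$, where $P=P_{s_b-1}$. With $\varphi=m^{2s_b-2}z$, we get
\begin{equation}\label{id}
\tfrac12y'+d=\sum_b\Big[\la\dv R(v,b)-w\cdot\nabla b_\lambda,\varphi\ra-\la v_\lambda\cdot\nabla z,Pz\ra+\la wz,\nabla Pz\ra\Big]+\la\theta,m^{2s-2}w^3\ra .
\end{equation}
Introduce the following functions of $(t,x_h)$:
\begin{align*}
A&=|v|_s+|\eta|_{1-s},& Y&=|(w,v^\sharp)|_{s-1}+|(\theta,\eta^\sharp)|_{-s},\\
A_1&=|\nabla_hv|_s+|\nabla_h\eta|_{1-s},& Y_1&=Y+|\nabla_h(w,v^\sharp)|_{s-1}+|\nabla_h(\theta,\eta^\sharp)|_{-s}.
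\end{align*}
We have $|\varphi|_{1-s_b}\le Y$, and $|w^3|_s\lesssim Y_1$ by \eqref{gain}. Since $1-s\le s_b\le s$, Lemma \ref{prod}(i) applies with $S=s$ to the two triples
$$(s,\ s_b-1,\ 1-s_b)\qquad\text{and}\qquad(s-1,\ s_b,\ 1-s_b).$$

\noindent$\bullet$ \textbf{Linear terms.} Use the first triple for $w^3\partial_3b_\lambda$, for the pair $(v,b^\sharp)$ in \eqref{R}, and, after Lemma \ref{transp}, for $v_\lambda\cdot\nabla z$. Use the second for $w^h\cdot\nabla_hb_\lambda$ and for the pair $(v^\sharp,b)$. The buoyancy term is at most $\int|\theta|_{-s}|w^3|_{3s-2}\,dx_h$, and $3s-2\le s$. Together, these terms are bounded by
$$C\int_{\R^2}\big(KA_1Y^2+KAYY_1+YY_1\big)dx_h .$$
We have $|\nabla_hA|\le A_1$ and $|\nabla_hY|\le Y_1$. Apply Ladyzhenskaya's inequality to the first term. Apply Lemma \ref{log} to the second, with $L$ a large multiple of $K(1+\|v\|_{E^s}+\|\eta\|_{E^{1-s}})$. By Young's inequality, the total is at most
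$$\tfrac14(d+d^\sharp)+CK^2\log(2K)\,\Xi\,(y+y^\sharp).$$

\noindent$\bullet$ \textbf{Nonlinear term.} We have $|w^h|_s\le\lambda|w|_{s-1}$ and $|\partial_3Pz|_{1-s_b}\le\lambda|z|_{s_b-1}$. The first triple, \eqref{lady} and \eqref{gain} then give
$$|\la wz,\nabla Pz\ra|\lesssim K\lambda\int_{\R^2}\big(|w|_{s-1}|z|_{s_b-1}|\nabla_hz|_{s_b-1}+|w^3|_s|z|_{s_b-1}^2\big)dx_h\lesssim K\lambda\,y^{1/2}(y+d).$$
For small $c_0$, these terms contribute at most $\frac12(y+d)$ to \eqref{id}.
\end{proof}

\subsection{A linear instability on the plane $\{x_3=0\}$}

In this subsection $x,y\in\R^2$. We study the operator that will govern the trace of $u^3$.

Fix smooth non-negative functions $\gamma_1,\gamma_2$ on $[0,\infty)$. The first is non-zero and supported in $[3,4]$. The second is non-increasing, equal to $1$ on $[0,\frac12]$ and supported in $[0,1]$. Define a real Schwartz function $Q:\R^2\times\R^2\to\R^2$ by
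$$\hat Q(p,q)=i(p-q)\,\gamma_1(|p-q|)\,\gamma_2(|p+q|).$$
On its spectrum, $1\le|p|,|q|\le3$. For $k\in\mathbb Z$, let $Q_k(t)=e^{t\Delta_{x,y}}[2^{4k}Q(2^k\cdot)]$. Given a scalar function $W(t,x)$, set $\cF_kW(t,x)=\mathcal C(t,x,x)$, where
\begin{equation}\label{C}
(\partial_t-\Delta_{x,y})\mathcal C=\big(W(t,y)-W(t,x)\big)Q_k(t,x,y),\qquad\mathcal C_{|t=0}=0 .
\end{equation}
For a parameter $\Gamma>0$, define
$$\mathcal B=-\tfrac12|D_h|\cH^2\dv_h,\qquad\cF_{\le n}=\Gamma\sum_{k\le n}\cF_k,\qquad\cK_n=\mathcal B\cF_{\le n}.$$
The dilation $\mathsf SW(t,x)=W(4t,2x)$ satisfies $\mathcal B\cF_{k+1}\mathsf S=\mathsf S\mathcal B\cF_k$. Hence $\cK_{n+1}\mathsf S=\mathsf S\cK_n$.

In each of the two terms of \eqref{C}, one of the frequencies $p,q$ is unchanged. Young's inequality in Fourier variables therefore gives the first of the bounds
\begin{equation}\label{Fk}
\|\cF_kW(t)\|_{L^2}\lesssim2^{4k}e^{-4^kt}\int_0^t\|W\|_{L^2},\qquad\|\mathcal BF(t)\|_{L^2}\le\int_0^t\|F\|_{L^2}.
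\end{equation}
The second follows from $\tau|\xi|^2e^{-\tau|\xi|^2}\le1$. For $\beta\ge2$, let
$$\|W\|_{\beta,T}=\sup_{0<t\le T}t^{-\beta}\|W\|_{L^2((0,t)\times\R^2)} .$$
Since $\sum_{k\in\mathbb Z}2^{4k}e^{-4^kt}\lesssim t^{-2}$, for $t\le T$ we have
\begin{equation}\label{Fsum}
\sum_{k\in\mathbb Z}\|\cF_kW(t)\|_{L^2}\le Ct^{\beta-3/2}\|W\|_{\beta,T},\qquad\|\cK_nW\|_{\beta,T}\le C\Gamma\beta^{-1}\|W\|_{\beta,T},
\end{equation}
where $C$ depends only on $Q$.

We call $\beta$ \emph{stable} if there is a constant $C$ such that
$$\|W\|_{\beta,T}\le C\|W-\cK_nW\|_{\beta,T}$$
for all $n\in\mathbb Z$, all $T>0$ and all real $W\in L^2((0,T)\times\R^2)$ vanishing near $t=0$. Otherwise $\beta$ is \emph{unstable}.

\begin{prop}\label{prop2}
For any $\beta_0\ge2$ and $c>0$, there are $\Gamma>0$ and $\beta\ge\beta_0$ such that $\beta$ is unstable and $\beta+c$ is stable.
\end{prop}

\begin{proof}
For fixed $\Gamma$, all large $\beta$ are stable by \eqref{Fsum}. So it suffices to find $\Gamma$ for which $\beta_0$ is unstable. We then take an unstable $\beta\ge\beta_0$ at distance less than $c$ from the supremum of the unstable exponents.

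Solve \eqref{C} in Fourier variables. Let $\xi'$ be the frequency of $W$, and put $p+q=\xi-\xi'$ and $p-q=\omega$. Up to a positive constant, the Fourier transform of $-\dv_h\cF_0W(t)$ at $\xi$ is
$$\int_0^t\!\!\int_{\R^2}\hat W(\tau,\xi')\,\gamma_2(|\xi-\xi'|)e^{-\frac\tau2|\xi-\xi'|^2}\,e^{-\frac{t-\tau}2(|\xi|^2+|\xi'|^2)}\,I\,d\xi'd\tau,$$
where
$$I=\int_{\R^2}(\xi\cdot\omega)\sinh\big((t-\tau)\,\xi'\cdot\omega\big)\gamma_1(|\omega|)e^{-\frac t2|\omega|^2}d\omega .$$
By rotation invariance, $I$ equals $\xi\cdot\xi'$ times a positive function of $(t,\tau,|\xi'|)$.

Suppose that $\hat W$ is radial and non-negative, and pair $\xi'$ with $-\xi'$. The function $\gamma^\tau(\varrho)=\gamma_2(\varrho)e^{-\tau\varrho^2/2}$ is non-increasing, so
$$(\xi\cdot\xi')\big[\gamma^\tau(|\xi-\xi'|)-\gamma^\tau(|\xi+\xi'|)\big]\ge0 .$$
The inequality is strict if $\tau>0$, $\xi\cdot\xi'\ne0$ and $|\xi|,|\xi'|\le\frac14$. The operator $|D_h|\cH^2$ also has a positive radial kernel in Fourier variables. Hence each $\mathcal B\cF_k$ preserves the cone of functions with radial non-negative Fourier transform. We write $\succeq$ for the order defined by this cone.

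Let $\varphi_0$ have norm one in $L^2_{t,x}$, with $\hat\varphi_0$ a positive multiple of the indicator of $\{1\le t\le4,\ \frac18\le|\xi|\le\frac14\}$. Let $\varphi_k=4^k\mathsf S^k\varphi_0$, which also has norm one. The Fourier transform of $\mathcal B\cF_0\varphi_0$ is continuous and positive on the compact support of $\hat\varphi_{-1}$. By scaling, there is $c_*>0$ such that $\mathcal B\cF_k\varphi_k\succeq c_*\varphi_{k-1}$ for all $k$.

By \eqref{Fk}, $\cK_n$ is a Volterra operator with bounded kernel on $[0,4]$. So $W=\sum_{j\ge0}\cK_n^j\varphi_n$ converges, and $W-\cK_nW=\varphi_n$. For $n\ge0$ we have $W\succeq(c_*\Gamma)^n\varphi_0$. Thus
$$\|W\|_{\beta_0,4}\ge4^{-\beta_0}(c_*\Gamma)^n,\qquad\|\varphi_n\|_{\beta_0,4}\le4^{n\beta_0}.$$
Therefore $\beta_0$ is unstable as soon as $c_*\Gamma>4^{\beta_0}$.
\end{proof}

\subsection{Estimates for non-uniqueness}

Fix $\sigma\ge0$ and $\frac12<s<r<1-\sigma$. We first construct real profiles $\Psi=(\Psi^h,\Psi^3)$ and $\Theta$ with the following properties:
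\begin{itemize}
\item $\dv\Psi=0$, the field $\Psi^h$ is even in $x_3$, and $\Psi^3,\Theta$ are odd in $x_3$;
\item $\la x_3\ra(\Psi,\Theta)\in L^2(\R^3)$, and the spectra lie in $\{1\le|\xi_h|\le3,\ 1\le|\xi_3|\le2\}$;
\item $\int_\R\partial_3\Psi^h(x_h,x_3)\,\Theta(y_h,x_3)\,dx_3=Q(x_h,y_h)$.
\end{itemize}
Expand $Q$ in Hermite functions of $y_h$, then project these on $1\le|D_{y_h}|\le3$. This gives $Q=\sum_{i\ge1}A_i\otimes B_i$, where $\|B_i\|_{L^2}\le1$ and $\|A_i\|_{L^2}$ decays faster than any power of $i$. Let $\psi_i(x_3)$ be real, odd and orthonormal, with $\hat\psi_i$ a pair of rescaled bumps supported in $1+\frac1{i+1}<|\zeta|<1+\frac1i$. Then $\|\la x_3\ra\partial_3^{-j}\psi_i\|_{L^2}\lesssim i^2$ for $j=0,1,2$, and we take
$$\Psi^h=\sum_ii^4A_i\,\partial_3^{-1}\psi_i,\qquad\Psi^3=-\partial_3^{-1}\dv_h\Psi^h,\qquad\Theta=\sum_ii^{-4}B_i\,\psi_i .$$

Given $\beta$ and $\Gamma$, let $M=2\beta-2$ and $\Lambda_k=2^{Mk}$. We always assume that $M(r-s)\ge10$ and $M(1-r-\sigma)\ge10$. For $k\ge0$, define the layers
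\begin{align*}
u_k&=2^k\Lambda_k^{1/2-r}\,(\Psi^h,\Lambda_k^{-1}\Psi^3)(2^kx_h,2^k\Lambda_kx_3),\\
\rho_k&=\Gamma\,2^{3k}\Lambda_k^{r-1/2}\,\Theta(2^kx_h,2^k\Lambda_kx_3).
\end{align*}
Their vertical spectra are pairwise disjoint, $\dv u_k=0$, and
\begin{equation}\label{small}
\|u_k\|_{H^s}+\|\rho_k\|_{H^\sigma}\lesssim2^{-k}.
\end{equation}
They are invariant under the symmetry $\mathcal S(u,\rho)(x)=(u^h,-u^3,-\rho)(x_h,-x_3)$ of \eqref{NSB}.

Fix an even $\phi\in C_c^\infty(\R)$ of integral one, and let $\phi_t(x_3)=t^{-1}\phi(x_3/t)$. Given $k_0\ge0$, $n\ge k_0$ and a function $g(t,x_h)$, consider
\begin{equation}\label{Bn}
\left\{\begin{array}{l}
(\partial_t+u\cdot\nabla)u-\Delta_hu+\nabla\Pi=\rho e_3,\qquad\dv u=0,\\
(\partial_t+u\cdot\nabla)\rho-\Delta_h\rho=-\dv_h(G\phi_t),\qquad G=\cF_{\le n}g,\\
(u,\rho)_{|t=0}=\sum_{k_0\le k\le n}(u_k,\rho_k).
\end{array}\right.\tag{$B_n$}
\end{equation}
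The source only seeds the instability, and it will vanish in the limit.

\begin{prop}\label{prop3}
There are $c>0$ and $\beta_0$, depending only on $s,r,\sigma$, with the following property. For all $\beta\ge\beta_0$, $\Gamma>0$ and $k_0\ge0$, there are $T_*\in(0,1]$ and $C$, independent of $n$ and $g$, such that if $T\le T_*$, if $(u,\rho)\in E^2(T)\times E^2(T)$ solves \eqref{Bn}, and if $W=u^3_{|x_3=0}$ and $g$ satisfy
$$\|W\|_{\beta,T}\le3,\qquad\|g\|_{\beta,T}\le1,$$
then $\|W-\cK_n(W+g)\|_{\beta+c,T}\le C$.
\end{prop}

\begin{proof}
The hypotheses persist when $T$ is decreased. So it suffices to bound the $L^2((0,T)\times\R^2)$ norm by $CT^{\beta+c}$. Set
$$\eps=\sqrt T,\qquad\mu=\eps^{1/4},\qquad\delta=\eps^{M+1},\qquad\lambda=\eps^{-M-2},\qquad\kappa=\frac1{4M}.$$
Then $s<r-\kappa$ and $r+\kappa<1$. Constants in $\lesssim$ may depend on $\beta,\Gamma,k_0$, but not on $n,g,\eps$. We write $A\lessapprox B$ if $A\lesssim\eps^{-C'/M}B$ with an \emph{absolute} constant $C'$. We take $M$ large first, and then $\eps$ small.

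Replace $(u,\rho)$ by $(\eps u,\eps^3\rho)(\eps^2t,\eps x)$, and $(W,G)$ by $(\eps W,\eps^3G)(\eps^2t,\eps x_h)$, keeping the same names. The time interval becomes $[0,1]$, and the source becomes $f_\rho=-\dv_h(G\phi_{\eps t})$. By the hypotheses, \eqref{Fsum} and the $L^2$ estimate of the unscaled density,
\begin{equation}\label{sizes}
\|W\|_{L^2((0,t)\times\R^2)}\le3\delta t^\beta,\qquad\|G(t)\|_{L^2}\lesssim\delta t^{\beta-3/2},\qquad\|\rho(t)\|_{L^2}\lesssim\eps^{3/2}.
\end{equation}
Besides $E^a_\lambda$, we use the weaker norm
$$\|f\|_{Y^a_\lambda}=\big\||f|_a\big\|_{L^4+L^\infty}+\big\||\nabla_hf|_a\big\|_{L^2},$$
with Lebesgue norms on $(0,1)\times\R^2$. In each trilinear estimate below, H\"older's inequality in $(t,x_h)$ is used with one factor in $L^4+L^\infty$, one in $L^2$ and one in $L^2\cap L^4$.

\medskip\noindent$\bullet$ \textbf{Step 0: the free evolution.}
Let $b$ stand for $u$ or $\rho$, with $r_u=r$ and $r_\rho=1-r$. Let $b^L=e^{t\Delta_h}b(0)$. After rescaling, the $k$-th layer has horizontal length and vertical frequency
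$$\ell_k=2^{-k}/\eps,\qquad\nu_k=\Lambda_k/\ell_k=\eps^{-M}\ell_k^{-M-1}.$$
By Bernstein's inequality in $x_h$, its free evolution $b_k^L$ satisfies
$$\sup_{x_h}\big(|b^L_k|_0+|\nabla_hb^L_k|_0+|x_3\partial_3b^L_k|_0\big)+\|\nabla_hb_k^L\|_{L^2}\lesssim\alpha^b_k\,e^{-t/\ell_k^2},$$
where $\alpha_k^u=(1+\ell_k^{-1})\ell_k^{-1/2}\Lambda_k^{-r}$ and $\alpha_k^\rho=(1+\ell_k^{-1})\ell_k^{-5/2}\Lambda_k^{r-1}$. The operator $x_3\partial_3$ does not enlarge spectra. So, with $[b]_a=\sum_{k\ge0}m(\nu_k)^a\alpha_k^b$,
\begin{equation}\label{L0}
\|b^L\|_{Y^a_\lambda}+\sup_{t,x_h}\big(|b^L|_a+|\nabla_hb^L|_a+|x_3\partial_3b^L|_a\big)\lesssim[b]_a .
\end{equation}
We claim that
\begin{gather}
\sum_k\big(\la\nu_k\ra^s\alpha_k^u+\alpha_k^\rho\big)\lesssim\mu^2,\qquad[b]_{r_b-\kappa}\lessapprox\mu,\qquad[b]_{r_b+\kappa}\lessapprox\mu^{-1},\label{L1}\\
\big\||W\partial_3b^L|_a+|Wx_3\partial_3^2b^L|_a\big\|_{L^2}\lesssim\min\big(\delta[b]_{a+1},\eps[b]_a\big).\label{L2}
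\end{gather}
The first sum is at most $C\eps^{1/2}\sum_k2^{4k}2^{-10k}$. For the other two bounds in \eqref{L1}, we use
$$\alpha_k^b\lesssim(\ell_k^{-1}+\ell_k^{-4})\nu_k^{-r_b},\qquad\nu_k^{\kappa}=\mu^{-1}\ell_k^{-(M+1)/(4M)} .$$
Layers with $\nu_k\le1$ contribute $O(\mu^2)$, by the first bound. Layers with $1<\nu_k\le\lambda$ have $\ell_k\ge\ell_*:=\eps^{2/(M+1)}$. Their contribution to $[b]_{r_b\pm\kappa}$ is at most
$$C\mu^{\mp1}\sum_{\ell_k\ge\ell_*}(\ell_k^{-1/2}+\ell_k^{-9/2})\lessapprox\mu^{\mp1}.$$
The remaining layers contribute at most $C\lambda^{\pm\kappa}\sum_{\ell_k<\ell_*}\ell_k^{-4}(\ell_k/\ell_*)^{r_b(M+1)}\lessapprox\mu^{\mp1}$.

For \eqref{L2}, note that \eqref{sizes} gives $\|We^{-t/\ell_k^2}\|_{L^2}\lesssim\delta\min(1,\ell_k^{M+2})$. Moreover
$$\nu_k\min(1,\ell_k^{M+2})\le\min(\nu_k,\eps^{-M})\le m(\nu_k),\qquad\delta\eps^{-M}=\eps .$$
Summing over $k$ proves \eqref{L2}. Both \eqref{L0} and \eqref{L2} also hold with $\lambda=\infty$.

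\medskip\noindent$\bullet$ \textbf{Step 1: the solution stays close to the free evolution.}
Let $\tilde b=b-b^L$ and $f_u=\rho e_3-\nabla\Pi$. By \eqref{N},
$$(\partial_t+u\cdot\nabla-\Delta_h)\tilde b=-W\partial_3b^L-\cN(u,b^L)+f_b,\qquad\tilde b(0)=0 .$$
We test against $m^{2a}\tilde b$ and use Lemmas \ref{prod}(iii), \ref{transp} and \ref{hardy}, together with \eqref{L0} and \eqref{L2}. The term $f_b$ contributes $O(\eps\|\tilde b\|_{E^a_\lambda})$. For $b=u$ and $a\le1$, this follows from \eqref{gain} and \eqref{sizes}. For $b=\rho$ and $a\le\frac12$, it follows from \eqref{sizes} and $|\phi_{\eps t}|_{H^{1/2}}\lesssim(\eps t)^{-1}$.

First take $b=u$, $a=s$ and the untruncated weight. On every interval $[0,t]$ we get
$$\|\tilde u\|_{E^s}\lesssim(\mu^2+\|\tilde u\|_{E^s})^2+\eps .$$
By continuity in $t$, $\|\tilde u\|_{E^s}\lesssim\eps$, and so $\|u\|_{Y^s_\infty}\lesssim\mu^2$.

Next take $a=r_b+\kappa$ and the truncated weight. For $b=\rho$ we have $a<\frac12$, so the shorter form of Lemma \ref{prod}(iii) applies. In both cases we obtain $\|\tilde b\|_{E^a_\lambda}\lesssim\mu^2(\|\tilde b\|_{E^a_\lambda}+[b]_a)+\eps$. By \eqref{L1},
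\begin{equation}\label{tilde}
\|\tilde b\|_{E_\lambda^{r_b+\kappa}}\lessapprox\mu .
\end{equation}

\medskip\noindent$\bullet$ \textbf{Step 2: the antisymmetric part.}
Write $(u,\rho)=(v,\eta)+(w,\theta)$, where $\mathcal S(v,\eta)=(v,\eta)$ and $\mathcal S(w,\theta)=-(w,\theta)$. Then $v=u^L+u^e$ and $\eta=\rho^L+\rho^e$, where $(u^e,\rho^e)$ is the symmetric part of $(\tilde u,\tilde\rho)$. Let $z=w$ if $b=u$, and $z=\theta$ if $b=\rho$. Both $b^e$ and $z$ satisfy \eqref{tilde}. In particular,
\begin{equation}\label{even}
\|v\|_{Y_\lambda^{r-\kappa}}+\|\eta\|_{Y_\lambda^{1-r-\kappa}}\lessapprox\mu .
\end{equation}
On $\{x_3=0\}$ we have $v^3=0$ and $w^3=W$. The antisymmetric part of the system is
\begin{equation}\label{odd}
\begin{aligned}
(\partial_t+v\cdot\nabla-\Delta_h)w+w\cdot\nabla v&=\theta e_3-\nabla\Pi',\\
(\partial_t+v\cdot\nabla-\Delta_h)\theta+w\cdot\nabla\eta&=f_\rho,
\end{aligned}
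\end{equation}
with zero data. Define the leading terms
$$w_1^h=-\cH(W\partial_3u^{L,h}),\qquad w_1^3=\cH\dv_h(Wu^{L,h}),\qquad\theta_1=-\cH(W\partial_3\rho^L).$$
Then $\dv w_1=0$. By \eqref{heat}, \eqref{L0} and \eqref{L2},
\begin{equation}\label{z1}
\|z_1\|_{E^a_\lambda}+\|x_3\partial_3z_1\|_{E^a_\lambda}\lesssim\min\big(\delta[b]_{a+1},\eps[b]_a\big).
\end{equation}
By \eqref{N}, the remainder $z_2=z-z_1$ solves
$$(\partial_t+v\cdot\nabla-\Delta_h)z_2=-\cN(v,z_1)-\cN(w,b^L)-\dv(wb^e)+f_b',$$
where $f'_\rho=f_\rho$ and
$$f_u'=\big(\theta+W\dv_hu^{L,h}-\dv_h(Wu^{L,h})\big)e_3-\nabla\Pi' .$$
Let $a=r_b-1+\kappa$, which is negative, and let $X_b=\|z_2\|_{E^a_\lambda}$. By \eqref{z1}, $\|w\|_{E_\lambda^{r-1+\kappa}}\lessapprox X_u+\delta/\mu$. Test the equation against $P_az_2$, and integrate $\dv(wb^e)$ by parts. Lemmas \ref{prod}(i), \ref{transp} and \ref{hardy} give the following bounds, in the sense of $\lessapprox$, for the time integrals.
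$$\begin{array}{l|l|l}
\text{term}&\text{exponents in Lemma \ref{prod}(i)}&\text{bound}\\ \hline
v\cdot\nabla z_2&(r-\kappa,\ a,\ -a)&\mu X_b^2\\
\cN(v,z_1)&(r-\kappa,\ a,\ -a)&\delta X_b\\
\cN(w,b^L),\ \dv_h(w^hb^e)&(r-1+\kappa,\ r_b-\kappa,\ -a)&(\mu X_u+\delta)X_b\\
\partial_3(w^3b^e)&(r+\kappa,\ r_b+\kappa,\ -r_b-\kappa)&(\mu X_u+\delta)X_b
\end{array}$$
In the third line, Lemma \ref{hardy} applies because $r-1+\kappa>-\frac12$. In the last line we used \eqref{gain}, \eqref{tilde} and $|\partial_3P_az_2|_{-a-1}\lesssim|z_2|_a$.

The term $f'_\rho$ contributes $O(\delta X_\rho)$, because $\phi_{\eps t}$ is bounded in $L^1\subset H^{-r+\kappa}$ and $P_a$ is supported in $|\zeta|\le\lambda$. The terms of $f_u'$ that contain $W$ contribute $O(\delta X_u)$. By \eqref{gain} and \eqref{z1}, the buoyancy term contributes at most $C\|\theta\|_{E_\lambda^{-1}}X_u\lesssim(\delta+X_\rho)X_u$.

To recover the full norm, use $m^{2a}\lesssim P_a+\lambda^{-2}m^{2a+2}$. By \eqref{tilde} and \eqref{z1},
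$$\lambda^{-1}\|z_2\|_{E_\lambda^{a+1}}\lessapprox\eps\delta(\mu+\eps/\mu)\lesssim\delta .$$
Altogether,
$$X_\rho\lessapprox\delta+\mu(X_u+X_\rho),\qquad X_u\lessapprox\delta+\mu X_u+X_\rho .$$
For large $M$ and small $\eps$, the terms with a factor $\mu$ can be absorbed. Together with \eqref{z1}, this gives
\begin{equation}\label{z2}
\|z_2\|_{E_\lambda^{r_b-1+\kappa}}+\|z_1\|_{E_\lambda^{r_b-1-\kappa}}\lessapprox\delta,\qquad\text{hence}\qquad\|w\|_{E_\lambda^{s-1}}+\|\theta\|_{E_\lambda^{-1}}\lessapprox\delta .
\end{equation}

\medskip\noindent$\bullet$ \textbf{Step 3: the density.}
By \eqref{odd}, $\theta=\cH(f_\rho-\dv J)$ with $J=v\theta+w\eta$. Let $J_1=u^{L,h}\theta_1+w_1^h\rho^L$, so that
$$J^h-J_1=v^h\theta_2+w_2^h\eta+u^{e,h}\theta_1+w_1^h\rho^e .$$
By Lemma \ref{prod}(ii), \eqref{tilde}, \eqref{even} and \eqref{z2},
$$\big\||J^h-J_1|_{H^{-1}}\big\|_{L^2}+\big\||J^3|_{H^{-1}}\big\|_{L^{4/3}+L^2}\lessapprox\mu\delta .$$
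For $J^3$ we used $|J^3|_{H^{-1}}\lesssim|v^3|_1|\theta|_{-1}+|w^3|_0|\eta|_0$ and \eqref{gain}.

Let $F=\int J_1\,dx_3$. It is the restriction to $y_h=x_h$ of
$$\int_\R\big[u^{L,h}(x_h,x_3)\theta_1(y_h,x_3)+w_1^h(x_h,x_3)\rho^L(y_h,x_3)\big]dx_3 .$$
An integration by parts in $x_3$ shows that this function solves the heat equation in $(x_h,y_h)$, with zero data and source
$$\big(W(y_h)-W(x_h)\big)\int_\R\partial_3u^{L,h}(x_h,x_3)\rho^L(y_h,x_3)\,dx_3 .$$
In the unscaled variables, the last integral equals $\Gamma\sum_{k_0\le k\le n}Q_k$, because the layers have disjoint vertical spectra. Comparing with \eqref{C}, we see that
\begin{equation}\label{flux}
F\text{ is the rescaling of }\Gamma\sum_{k_0\le k\le n}\cF_kW .
\end{equation}
In particular $\|F\|_{L^2}\lesssim\delta$, by \eqref{Fsum}.

Let $\mathcal D$ be the Dirac mass at $x_3=0$. Since $|\hat f(\zeta)-\hat f(0)|\lesssim|\zeta|\,\|x_3f\|_{L^1}$, we have $|f-(\int f)\mathcal D|_{H^{-2}}\lesssim\|x_3f\|_{L^1}$. By \eqref{L0} and \eqref{L1}, the functions $x_3w_1^h$ and $x_3\theta_1$ are $O(\mu^2\delta)$ in $E^0$. Hence $x_3J_1$ is $O(\eps\delta)$ in $L^2_{t,x_h}L^1_v$, and so is $x_3G\phi_{\eps t}$. Let
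$$\theta'=\theta+\big(\cH\dv_h(F+G)\big)\mathcal D .$$
By \eqref{heat} and the bounds above, $\|\theta'\|_{L^2H^{0,-2}}\lessapprox\mu\delta$. By \eqref{z2}, $\|\theta'\|_{L^2H^{0,-1}}\lessapprox\delta$. Interpolation gives
\begin{equation}\label{theta}
\|\theta'\|_{L^2H^{0,-5/4}}\lessapprox\mu^{1/4}\delta .
\end{equation}

\medskip\noindent$\bullet$ \textbf{Step 4: the trace of the velocity.}
By \eqref{odd},
$$w=\cH\mathbb P(\theta e_3)+w',\qquad w'=-\cH\mathbb P\dv(v\otimes w+w\otimes v).$$
The symbol of $\theta\mapsto\mathbb P(\theta e_3)$ has modulus $|\xi_h|/|\xi|\lesssim\la\xi_h\ra/\la\xi_3\ra$. So \eqref{z2} bounds the first term in $E^0$, and it follows that $\|w'\|_{E^{s-1}}\lessapprox\delta$. On the other hand, Lemma \ref{prod}(ii) gives
$$\|w'\|_{E^{-2}}\lesssim\|v\|_{Y_\lambda^{1-s}}\|w\|_{E_\lambda^{s-1}}\lessapprox\mu\delta .$$
By \eqref{gain}, these two bounds control the third component of $w'$ in $L^2H^{0,s}$ and in $L^2H^{0,-1}$. We interpolate at the index $(2s+1)/4>\frac12$. The trace of this component on $\{x_3=0\}$ is then $\lessapprox\mu^\vartheta\delta$ in $L^2$, where $\vartheta=(2s-1)/8$.

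The symbol of $\theta\mapsto(\mathbb P(\theta e_3))^3$ is $|\xi_h|^2/|\xi|^2$. At frequency $\xi_h$, the norm of $\cH$ on $L^2(0,1)$ is at most $\min(1,|\xi_h|^{-2})$. Their composition therefore gains two vertical derivatives. By \eqref{theta}, the contribution of $\theta'$ to $W$ is $\lessapprox\mu^{1/4}\delta$ in $L^2$. Finally,
$$\frac1{2\pi}\int_\R\frac{|\xi_h|^2}{|\xi|^2}\,d\xi_3=\frac{|\xi_h|}2,$$
so the contribution of $\theta-\theta'$ is exactly $\mathcal B(F+G)$. We have proved
$$\|W-\mathcal B(F+G)\|_{L^2((0,1)\times\R^2)}\lessapprox\mu^\vartheta\delta .$$
If $M$ is large, depending only on $s,r,\sigma$, the left side is $\lesssim\eps^{\vartheta/8}\delta$. In the unscaled variables this bound becomes $CT^{\beta+c}$ with $c=\vartheta/16$. By \eqref{flux}, it remains to add the terms $\Gamma\mathcal B\cF_kW$ with $k<k_0$. Their sum is $O(T^{\beta+2})$ by \eqref{Fk}.
\end{proof}

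\section{Proof of the main Theorems}

\subsection{Proof of Theorem \ref{th1}}

Since $m\le\lambda$ and the defects are non-negative,
\begin{equation}\label{L2bound}
\|u-v_\lambda\|_{L^2}^2\le\lambda^{2-2s}y,\qquad\|\rho-\eta_\lambda\|_{L^2}^2\le\lambda^{2s}y .
\end{equation}

\noindent$\bullet$ \textit{\textbf{The case $s>\frac12$.}}
Here $K=1$. We have $\lambda^2y^\sharp\lesssim\|v^\sharp\|_{H^{0,s}}^2+\|\eta^\sharp\|_{H^{0,1-s}}^2$, and similarly for $d^\sharp$. By dominated convergence,
$$\lambda^2\Big(y(0)+\int_0^T(d^\sharp+\Xi y^\sharp)\Big)\longrightarrow0\qquad\text{as }\lambda\to\infty .$$
Proposition \ref{prop1}, Gronwall's lemma and a continuity argument give $\sup_{[0,T]}\lambda^2y\to0$. By \eqref{L2bound}, $(u,\rho)=(v,\eta)$.

\medskip\noindent$\bullet$ \textit{\textbf{The case $s=\frac12$.}}
Take $\lambda=2^N$, so that $K^2=N$, and record $N$ as an index. Set
$$Z_N=N4^Ny_N,\qquad\epsilon_N=4^N\Big(\sup_{[0,T]}y_N^\sharp+\int_0^Td_N^\sharp\Big).$$
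By \eqref{CL} and the bound on $\nabla_h(v,\eta)$ in $L^2_TH^{0,1/2}$, we have $\sum_N\epsilon_N<\infty$. Let $\mathcal G$ be the set of positive multiples $N$ of $3$ such that $N\epsilon_N\le c_0/8$. The sum of $1/N$ over the other positive multiples of $3$ is finite. Hence
\begin{equation}\label{div}
\sum_{N\in\mathcal G}\frac1{N\log N}=\infty .
\end{equation}
For $N\in\mathcal G$ we have $Z_N(0)\le c_0/8$. We also have the following two facts, with $c_1>0$ independent of $N$.
\begin{enumerate}
\item[(a)] If $Z_N(t_0)\le c_0/2$ and $\int_{t_0}^{t_1}\Xi\le c_1/(N\log N)$, then $Z_N\le c_0$ on $[t_0,t_1]$.

Indeed, as long as $Z_N\le c_0$, Proposition \ref{prop1} gives $Z_N\le c_0/2+c_0/8+Cc_1c_0$. This is less than $c_0$ if $c_1$ is small.
\item[(b)] If $N'\in\mathcal G$, $N'<N$ and $Z_N(t)\le c_0$, then $Z_{N'}(t)\le c_0/2$.

Indeed, $m_{N'}^{-1}\le2^{N-N'}m_N^{-1}$, and the two cut-offs agree for $|\zeta|\le2^{N'-1}$. So $y_{N'}\le2^{1+N-N'}y_N+2y^\sharp_{N'}$. Since $N-N'\ge3$, this gives
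$$Z_{N'}\le2^{1+N'-N}Z_N+2N'\epsilon_{N'}\le c_0/4+c_0/4 .$$
\end{enumerate}
Fix $N_0$. By \eqref{div}, there are $N_1>\dots>N_j\ge N_0$ in $\mathcal G$ with $\sum_ic_1/(N_i\log N_i)\ge\int_0^T\Xi$. Start with $N_1$ at time $0$, and apply (a) and (b) alternately. This covers $[0,T]$, so for every $t$ there is $N\ge N_0$ with $Z_N(t)\le c_0$. For this $N$, the right sides of \eqref{L2bound} at time $t$ are at most $2^{-N}$. Letting $N_0\to\infty$ ends the proof. \qed

\subsection{Proof of Theorem \ref{th2}}

Increasing $s$ slightly, we may assume $s>\frac12$. Fix $r\in(s,1-\sigma)$. Take $c$ and $\beta_0$ from Proposition \ref{prop3}, and then $\Gamma$ and $\beta$ from Proposition \ref{prop2}. Set
$$(u_0,\rho_0)=\sum_{k\ge k_0}(u_k,\rho_k),$$
with $k_0\ge1$. By \eqref{small}, this is as small as we wish in $H^s\times H^\sigma$ when $k_0$ is large. We fix $k_0$ so that the norms of all partial sums are less than half the constant $c_2$ of Proposition \ref{exist}. Let $T_0\le T_*$ be small. The data do not depend on $T_0$.

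\medskip\noindent$\bullet$ \textbf{Choice of the seeds.}
Since $\beta$ is unstable, there are $n_j$, $T_j$ and functions $V_j$ vanishing near $t=0$ such that
$$\|V_j\|_{\beta,T_j}=1,\qquad g_j:=V_j-\cK_{n_j}V_j,\qquad\|g_j\|_{\beta,T_j}\le1/j .$$
Decreasing $T_j$, we may assume that $\|V_j\|_{L^2((0,T_j)\times\R^2)}=T_j^\beta$. Applying a power of $\mathsf S$ and normalizing again, we may assume that $T_j\in[T_0/4,T_0]$. After extraction, $T_j\to T_\infty$.

We have $n_j\to\infty$. Otherwise \eqref{Fk} and Gronwall's lemma would give $\|V_j\|_{L^2}\le C\|g_j\|_{L^2}\to0$ along a subsequence.

\medskip\noindent$\bullet$ \textbf{Approximate solutions.}
Fix $\tau\in[0,1]$. Consider \eqref{Bn} with $n=n_j$ and $g=\tau g_j$, with the source set to zero for $t>T_j$. By \eqref{Fsum}, $G\phi_t$ belongs to $L^2H^{0,2}$ and tends to $0$ in $L^2H^{0,\sigma}$. For large $j$, Proposition \ref{exist} gives a solution $(u^{(j)},\rho^{(j)})\in E^2(1)\times E^2(1)$, bounded in $E^s\times E^\sigma$ uniformly in $j$. Let $W_j$ be the trace of its vertical velocity.

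Near $t=0$ the source vanishes. There the solution is $\mathcal S$-invariant by Theorem \ref{th1}, so $W_j=0$. The function $e_j=W_j+\tau g_j-\tau V_j$ thus vanishes near $t=0$, and
$$e_j-\cK_{n_j}e_j=W_j-\cK_{n_j}(W_j+\tau g_j).$$
Suppose that $T\le T_j$ and $\|W_j\|_{\beta,T}\le3$. Proposition \ref{prop3} and the stability of $\beta+c$ give $\|e_j\|_{\beta+c,T}\le C_1$, with $C_1$ independent of $j,\tau,T_0$. If $C_1T_0^c\le\frac12$, it follows that $\|W_j\|_{\beta,T}\le\frac52$. By continuity in $T$, these bounds hold up to $T=T_j$. Consequently
\begin{equation}\label{sep}
\Big|T_j^{-\beta}\|W_j\|_{L^2((0,T_j)\times\R^2)}-\tau\Big|\le C_1T_0^c+1/j .
\end{equation}

\medskip\noindent$\bullet$ \textbf{Passage to the limit.}
By the compactness argument in the Appendix, a subsequence converges to a solution $(u^\tau,\rho^\tau)\in E^s(1)\times E^\sigma(1)$ of the unforced system \eqref{NSB} with data $(u_0,\rho_0)$. The convergence is weak-$*$ in $E^s\times E^\sigma$, and weak in $L^2$ at each time.

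By Lemma \ref{energy}, the approximate solutions and the limit satisfy the energy equalities. The data converge strongly and the sources tend to zero. So the density equalities force $\rho^{(j)}(t)\to\rho^\tau(t)$ strongly in $L^2$ for every $t$. The work of the buoyancy force therefore converges. The velocity equalities then force $u^{(j)}$ and $\nabla_hu^{(j)}$ to converge strongly in $L^2((0,1)\times\R^3)$.

By \eqref{gain}, the vertical velocities converge in $L^2H^{0,1}$. Hence $W_j$ converges in $L^2$ to the trace $W^\tau$ of the limiting vertical velocity, and \eqref{sep} gives
$$\Big|T_\infty^{-\beta}\|W^\tau\|_{L^2((0,T_\infty)\times\R^2)}-\tau\Big|\le C_1T_0^c .$$
Values of $\tau$ more than $2C_1T_0^c$ apart yield solutions that differ on $[0,T_0]$. Since $T_0$ is arbitrarily small, there are infinitely many solutions on every interval $[0,T]$ with $T\le1$. \qed

\appendix
\section{Appendix}

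We record a variant of \cite[Theorem 3]{DH} with a source term and higher regularity.

\begin{prop}\label{exist}
Let $\frac12<s<1$ and $0\le\sigma\le s$. There is $c_2>0$ with the following property. Let $u_0,\rho_0\in H^{0,2}$ with $\dv u_0=0$, let $F\in L^2(0,1;H^{0,2})$, and assume
$$\mathcal I:=\|u_0\|_{H^{0,s}}+\|\rho_0\|_{H^{0,\sigma}}+\|F\|_{L^2H^{0,\sigma}}\le c_2 .$$
Then \eqref{NSB}, with the source $-\dv_hF$ in the density equation, has a solution in $E^2(1)\times E^2(1)$ such that $\|u\|_{E^s}+\|\rho\|_{E^\sigma}\lesssim\mathcal I$.
\end{prop}

\begin{proof}
Consider the Friedrichs approximations, which are global. They satisfy $\|\rho\|_{E^0}\lesssim\mathcal I$. Use Lemmas \ref{prod}(iii) and \ref{transp} with $\lambda=\infty$, together with \eqref{lady} and \eqref{gain}. For $0\le a\le2$, on every interval $[0,t]\subset[0,1]$, we obtain
\begin{align*}
\|u\|_{E^a}&\lesssim\|u_0\|_{H^{0,a}}+\|u\|_{E^s}\|u\|_{E^a}+\|\rho\|_{E^{a-1}},\\
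\|\rho\|_{E^a}&\lesssim\|\rho_0\|_{H^{0,a}}+\|F\|_{L^2H^{0,a}}+\|u\|_{E^s}\|\rho\|_{E^a}+\mathbf 1_{\{a>s\}}\|u\|_{E^a}\|\rho\|_{E^s}.
\end{align*}
For small $c_2$, a continuity argument gives $\|u\|_{E^s}\lesssim\mathcal I$, and then $\|\rho\|_{E^\sigma}\lesssim\mathcal I$. The same inequalities bound, in this order, $\rho$ in $E^s$, $u$ in $E^1$, $\rho$ in $E^1$, $u$ in $E^2$ and $\rho$ in $E^2$.

The passage to the limit uses only the bound in $E^s\times E^0$. The products $u\otimes u$ and $u\rho$ are bounded in $L^2_{t,x}$, so the time derivatives are bounded in $L^2H^{-1}$. Moreover $u$ is bounded in $L^2H^s(\R^3)$. By the Aubin-Lions lemma, along a subsequence the velocities converge strongly in $L^2_{loc}$, and both unknowns converge weakly in $L^2$ at each time. This identifies the limits of the nonlinear terms.
\end{proof}

\end{document}
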